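# Polynomiality of the Iwahori–Coulomb branch action by reduction to rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Chan, Chow and Lam showed that an Iwahori–Coulomb branch acts on localized quantum cohomology with polynomial matrix coefficients between suitably supported classes. We give a short proof in the same generality. Excluding poles one divisor at a time replaces affine Schubert varieties by points and projective lines. Over such a base, a matrix coefficient is the integral of three cohomology classes whose product has compact support. We then derive the action on the stable envelopes of $T^*(G/P)$. We also identify the Coulomb branch of $\mathfrak g^*$ with a spherical trigonometric double affine Hecke algebra, without curve counting.

## 1. Introduction

Let $G$ be a connected complex reductive group, with maximal torus $T$ and opposite Borel subgroups $B,B^-$. Let $F$ be a torus, possibly trivial, and put
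$$\widehat G=G\times F,\qquad \widehat T=T\times F,\qquad \mathbb T=\widehat T\times\mathbb C^\times_\hbar,\qquad S=H^\bullet_{\mathbb T}(\mathrm{pt}).$$
A representation $\mathbf N$ of $\widehat G$ and a $(B^-\times F)$-stable subspace $\mathbf V$ determine an *Iwahori–Coulomb branch* $\mathcal A\subseteq H^{\mathbb T}_\bullet(\mathrm{Fl})$, where $\mathrm{Fl}$ is the affine flag variety [BFN, We]. Each fixed point $x\in\mathrm{Fl}$ defines a shift operator $\mathbb S_x$ on the quantum cohomology of a $\widehat G$-variety. The main theorem of [CCCL] says that poles cancel in the combinations of these operators prescribed by $\mathcal A$.

**Theorem A.** *Let $X$ be a smooth semiprojective $\widehat G$-variety whose $\widehat T$-fixed locus is compact, and let $f:X\to\mathbf N$ be proper and equivariant.*

1. *The $\mathbb Q[\operatorname{Lie}F][\hbar]$-bilinear rule $\big(\sum c_x[x]\big)\cdot\gamma=\sum c_x\,\mathbb S_x\gamma$ makes $QH^\bullet_{\mathbb T}(X)_{\rm loc}$ a graded $H^{\mathbb T}_\bullet(\mathrm{Fl})$-module.*
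2. *Let $\gamma,\gamma'\in H^\bullet_{\mathbb T}(X)$ be supported on $f^{-1}(\mathbf V)$ and $Z'$ respectively, where $Z'\cap f^{-1}(\mathbf V)\subseteq f^{-1}(0)$. Then, for all $\Gamma\in\mathcal A$, the Poincaré pairing $(\Gamma\cdot\gamma,\gamma')$ lies in $S[[q_G]]$.*

Part (1) follows formally from the theory of shift operators for a torus, so the substance is in part (2). The case of compact monotone symplectic manifolds is due to González, Mak and Pomerleano [GMP].

The only earlier proof of Theorem A that we know is the one in [CCCL], which adapts the affine Grassmannian argument of [CCL]. It has four stages:

- Resolve each affine Schubert variety equivariantly, so that a certain quotient bundle extends.
- Show that the Euler classes of these bundles give a basis of $\mathcal A$.
- Construct shift operators over the resolutions, and compare them with the $\mathbb S_x$.
- Construct a virtual class on the zero locus of a canonical section, and apply excess intersection.

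Our proof has two steps. First, polynomiality can be tested at each height one prime of $S$, and at such a prime only points and projective lines of $\mathrm{Fl}$ contribute (Lemma 2.2). Second, on these smooth bases an element of $\mathcal A$ is a cohomology class whose pullback to a vector bundle vanishes off the variety of triples of [BFN]. This vanishing makes the Gromov–Witten integrand compactly supported (Proposition 2.3). We need no resolution, quotient bundle, basis of $\mathcal A$ or new virtual class. The third stage becomes deformation invariance along a line.

We retain one observation from the Key Lemma of [CCL] and its version in [CCCL]: an element of $\mathbf N[t^{-1}]$ that is regular at $t=0$ is constant. Reduction to rank one goes back to [CS, GKM], and was used to compute Coulomb branches in [BFM, BFN]. The residue descriptions in [Cr, Kl] are related, but we do not use them, and we assume nothing about the flavor weights.

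### Cotangent bundles of flag varieties

Now take $(\mathbf N,\mathbf V)=(\mathfrak g^*,(\mathfrak b^-)^\perp)$, with $F=\mathbb C^\times$ scaling $\mathfrak g^*$ with weight $k$. Then $\mathcal A$ contains the Demazure–Lusztig elements $A_x$, which together with $S$ generate the trigonometric double affine Hecke algebra $\mathcal H$. We also prove the two principal results of [CCCL] in this setting, and keep their lettering. Their Theorem C, a limit of Theorem B, is not revisited.

**Theorem B.** *Let $X=T^*(G/P)$ with $P\supseteq B$, and let $2\rho_P$ be the sum of the roots in the unipotent radical of $P$. For $x=wt_\lambda$ and $u\in W/W_P$,*
$$A_x\cdot\operatorname{Stab}^-(u)=(-1)^{\langle u(2\rho_P),\lambda\rangle}\,q^{u^{-1}\lambda}\operatorname{Stab}^-(wu).$$

We deduce this from Theorem A by the degree argument of [CCCL], using a deformation to an affine variety as in [BMO].

### Spherical subalgebra

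Put $\mathbf e=|W|^{-1}\sum_{w\in W}A_w$.

**Theorem D.** *The flavor-deformed quantized Coulomb branch $\mathcal A^{\rm Gr}$ of $(G,\mathfrak g^*)$ is isomorphic to $\mathbf e\mathcal H\mathbf e$ with $k$ replaced by $k-\hbar$.*

This was conjectured in [BFN] and proved for $\mathrm{GL}_n$ in [KN]. The proof in [CCCL] uses Theorem B, a Namikawa–Weyl group action, and the shift operator of the dilation. Ours uses no quantum cohomology. The idempotent $\mathbf e$ has as a factor the Euler class of $(\mathfrak b^-)^\perp$, and this factor carries $\mathcal A$ to the Coulomb branch of the lattice $t\mathfrak g^*[[t]]$. Changes of lattice and the resulting parameter shifts appear in [We, GKO]. The final induction on leading coefficients is a standard device; compare [BFN, §6] and [Kl].

### Notation

We write $\Lambda$ for the coweight lattice, $W$ for the Weyl group, $\widetilde W=W\ltimes\Lambda$, and $R^+$ for the positive roots. Semiprojective means projective over an affine variety. The subscript "loc" inverts the nonzero homogeneous elements of $S$.

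Apart from the group $H_2^G(X;\mathbb Z)$ of curve classes, homology is Borel–Moore homology. Coefficients are rational, and the (co)homology of a Deligne–Mumford stack is that of its coarse space. A class is *supported* on a closed invariant subvariety if it vanishes on the complement.

We use the localization sequence and the localization theorem in the following forms.

- **(L1)** An equivariant homology class supported on $Z$ is pushed forward from $Z$.
- **(L2)** If a subtorus $\mathbb T'\subseteq\mathbb T$ has no fixed point on $M$, then $H^{\mathbb T}_\bullet(M)$ is killed by a product of characters that are nontrivial on $\mathbb T'$.

When $M^{\mathbb T}$ is compact, localization defines an integral $H^{\mathbb T}_\bullet(M)\to S_{\rm loc}$. By (L1), a class with compact support has integral in $S$.

## 2. Part I: The polynomiality theorem

### 2.1. Iwahori–Coulomb branches

Let $\mathcal I\subset G[[t]]$ be the preimage of $B^-$, so that $\mathrm{Fl}=G((t))/\mathcal I$. Loop rotation gives $t$ the weight $\hbar$, and $F$ acts trivially on $\mathrm{Fl}$. The $\mathbb T$-fixed points are the elements $x=wt_\lambda$ of $\widetilde W$. Such an element acts on $S$ by fixing $\hbar$ and sending a character $\chi$ of $\widehat T$ to $w\chi+\langle\chi,\lambda\rangle\hbar$. Expansion in fixed point classes embeds the convolution algebra $H^{\mathbb T}_\bullet(\mathrm{Fl})$ in
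$$\mathcal D=S_{\rm loc}\rtimes\widetilde W;$$
see [Ku, Chapter 11].

Put $L=\mathbf V\oplus t\mathbf N[[t]]$. Over a finite union $Y$ of Schubert varieties, consider
$$\mathcal T=\{(g\mathcal I,v):v\in gL\}\ \supseteq\ \mathcal R=\{(g\mathcal I,v):v\in gL\cap L\}.$$
As usual, we divide the fibers by $gt^m\mathbf N[[t]]$, with $m$ so large that these subspaces lie in $t\mathbf N[[t]]$. Then $\pi:\mathcal T\to Y$ is a vector bundle of finite rank and $\mathcal R$ is closed in it. For a closed $\mathbb T$-stable $C\subseteq Y$, let $\mathcal A_C$ be the image of
$$H^{\mathbb T}_\bullet(\mathcal R|_C)\longrightarrow H^{\mathbb T}_\bullet(\mathcal T|_C)\xrightarrow{(\pi^*)^{-1}}H^{\mathbb T}_\bullet(C).$$
These maps commute with pushforward along closed inclusions. By definition, $\mathcal A$ is the union of the $\mathcal A_Y$ in $H^{\mathbb T}_\bullet(\mathrm{Fl})$.

### 2.2. Shift operators

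Call a $\mathbb T$-stable subvariety $C\subset\mathrm{Fl}$ *elementary* if it is a point or is isomorphic to $\mathbb P^1$. Gluing [BL] gives a $G$-bundle on $C\times\mathbb P^1$, with a trivialization away from $t=0$ and a $B^-$-reduction along $t=0$. Let $E_C$ be the associated $X$-bundle. Over $g\mathcal I\in C$, a section is a pair
$$\sigma_0\in X(\mathbb C[[t]]),\qquad \sigma_\infty\in X(\mathbb C[t^{-1}]),\qquad \sigma_\infty=g\sigma_0,$$
and $(a,z)\in\mathbb T$ acts by $\sigma_\infty(t)\mapsto a\sigma_\infty(zt)$. For $C=\{x\}$, this is the Seidel space $E_x$.

Fix $d\in H_2^G(X;\mathbb Z)$. Let $p:\mathcal M_{C,d}\to C$ parametrize genus zero stable maps to the fibers of $E_C\to C$ that have degree one over $\mathbb P^1$, have class $d$ in $[X/G]$, and carry two marked points lying over $0$ and $\infty$. This stack is of finite type: a $G$-linearized ample bundle on $X$ induces a relatively ample bundle on $E_C$, whose degree on the curve depends only on $d$. Deformation invariance [BF, Proposition 7.2] says that the usual virtual class of this family has Gysin restriction $[\mathcal M_{x,d}]^{\rm vir}$ at $x\in C^{\mathbb T}$. Thus, in the homology of $\mathcal M_{C,d}$,
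$$p^*\mathrm{PD}[x]\cap[\mathcal M_{C,d}]^{\rm vir}=[\mathcal M_{x,d}]^{\rm vir}.\tag{1}$$

Exactly one component of each stable map is a section. The others are vertical, and $f$ contracts them because $\mathbf N$ is affine. For a $\widehat T$-fixed map to $E_x$, the section lies in the compact set $E_x^{\widehat T}$. Since $f$ is proper, all such maps land in one compact subvariety of $E_x$. Hence $\mathcal M_{x,d}^{\widehat T}$ is compact, and so is $\mathcal M_{C,d}^{\mathbb T}$.

The evaluation maps are
$$\mathrm{ev}_\infty:\mathcal M_{C,d}\to X,\qquad \mathrm{ev}_0:\mathcal M_{C,d}\to X_C:=G((t))|_C\times_{\mathcal I}X.$$
For $\gamma\in H^\bullet_{\mathbb T}(X)=H^\bullet_{B^-\times F\times\mathbb C_\hbar^\times}(X)$, let $\gamma_C$ be its pullback along the natural map
$$[X_C/\mathbb T]\to[X/(B^-\times F\times\mathbb C_\hbar^\times)].$$
It restricts to $\gamma_x$ over $x\in C^{\mathbb T}$. (The class $\gamma_x$ is written $\Phi_x(\gamma)$ in [CCCL].)

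The space $QH^\bullet_{\mathbb T}(X)_{\rm loc}=H^\bullet_{\mathbb T}(X)_{\rm loc}[[q_G]]$ is obtained by adjoining monomials $q^d$ of degree $2\langle c_1^G(X),d\rangle$ and taking the graded completion along effective classes. The shift operators are linear in the $q^d$ and are defined by
$$(\mathbb S_x\gamma,\gamma')=\sum_dq^d\int_{[\mathcal M_{x,d}]^{\rm vir}}\mathrm{ev}_0^*\gamma_x\cup\mathrm{ev}_\infty^*\gamma'.\tag{2}$$

As in [CCCL], we take as known the composition law for cocharacters. It concerns localized operators only, and makes no assertion about poles.

**Fact 2.1** ([MO, §8], [Ir, §3]; for the present hypotheses and Novikov variables, [CCL, §5]). *The $\mathbb S_{t_\lambda}$ are degree-preserving operators on $QH^\bullet_{\mathbb T}(X)_{\rm loc}$. For $r\in S_{\rm loc}$ and $\lambda,\mu\in\Lambda$,*
$$\mathbb S_{t_\lambda}\circ r=t_\lambda(r)\,\mathbb S_{t_\lambda},\qquad \mathbb S_{t_0}=1,\qquad \mathbb S_{t_\lambda}\mathbb S_{t_\mu}=\mathbb S_{t_{\lambda+\mu}}.$$

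### 2.3. Reduction to rank one

**Lemma 2.2.** *Let $\Gamma\in\mathcal A$, and let $\mathfrak p\subset S$ be a prime of height one. For some $r\in S\setminus\mathfrak p$, the class $r\Gamma$ is a finite sum of elements of modules $\mathcal A_C$ with $C$ elementary.*

*Proof.* Let $\Gamma$ be the image of $a\in H^{\mathbb T}_\bullet(\mathcal R|_Y)$. Since $\mathfrak p$ is principal, the characters lying in it are proportional. Let $\mathbb T'$ be the identity component of their common kernel. A character is trivial on $\mathbb T'$ exactly when it lies in $\mathfrak p$. In particular, at most one pair $\pm\delta$ of real affine roots is trivial on $\mathbb T'$.

The Schubert cell through $x$ is, equivariantly, a product of root subgroups for pairwise nonproportional real affine roots. So its $\mathbb T'$-fixed locus is either $\{x\}$ or a single line $U_{\pm\delta}\,x$. The closure of this line is the orbit of $x$ under the group $\langle U_\delta,U_{-\delta}\rangle$, and this orbit is a $\mathbb P^1$. Distinct orbits are disjoint. Therefore $Y^{\mathbb T'}$ is a finite disjoint union of elementary subvarieties.

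There are no $\mathbb T'$-fixed points of $\mathcal R$ over $Y\setminus Y^{\mathbb T'}$. By (L2), $ra$ vanishes over this open set for some $r\notin\mathfrak p$. By (L1), $ra$ comes from $\mathcal R|_{Y^{\mathbb T'}}$. ∎

### 2.4. Proof of Theorem A

**Proposition 2.3.** *Let $C$ be elementary, let $\Gamma\in\mathcal A_C$, and let $\gamma,\gamma'$ be as in Theorem A(2). Then every coefficient of $(\Gamma\cdot\gamma,\gamma')$ lies in $S$.*

*Proof.* As $C$ is smooth, we can write $\Gamma=\eta\cap[C]$ with $\eta\in H^\bullet_{\mathbb T}(C)$. By the definition of $\mathcal A_C$, the class $\pi^*\eta\cap[\mathcal T|_C]$ comes from $\mathcal R|_C$. Poincaré duality on the smooth variety $(\mathcal T\setminus\mathcal R)|_C$ then shows that
$$\pi^*\eta\ \text{ is supported on }\ \mathcal R|_C.\tag{3}$$

Fix $d$ and put $\mathcal M=\mathcal M_{C,d}$. If $\Gamma=\sum c_x[x]$, then $\eta=\sum c_x\mathrm{PD}[x]$. By (1) and (2), the coefficient of $q^d$ is the integral of
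$$\big(p^*\eta\cup\mathrm{ev}_0^*\gamma_C\cup\mathrm{ev}_\infty^*\gamma'\big)\cap[\mathcal M]^{\rm vir}.\tag{4}$$
This class is defined without localization. It suffices to show that it has compact support.

Let $\sigma\in\mathcal M$ lie over $g\mathcal I$. Since $f$ contracts vertical components, $f\circ\sigma$ descends to a section of the associated $\mathbf N$-bundle on $\mathbb P^1$. In the trivialization away from $0$, this section is an element
$$s(\sigma)\in\mathbf N[t^{-1}]\cap g\mathbf N[[t]],\qquad s(\sigma)|_{t=\infty}=f(\mathrm{ev}_\infty\sigma).$$
The assignment $s$ is $\mathbb T$-equivariant. It is algebraic, because the contraction $c$ of the universal curve onto $\mathcal M\times\mathbb P^1$ satisfies $c_*\mathcal O=\mathcal O$.

The open set $X\setminus f^{-1}(\mathbf V)$ is $(B^-\times F)$-stable, and $\gamma$ vanishes on it. So $\gamma_C$ is supported on $G((t))|_C\times_{\mathcal I}f^{-1}(\mathbf V)$. The point $\mathrm{ev}_0\sigma$ lies in this set exactly when $g^{-1}s(\sigma)$ has constant term in $\mathbf V$, that is, when $s(\sigma)\in gL$. By (L1), the class $(\mathrm{ev}_0^*\gamma_C\cup\mathrm{ev}_\infty^*\gamma')\cap[\mathcal M]^{\rm vir}$ is therefore the pushforward of a class $\zeta$ on the closed set
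$$Z=\{\sigma:\ s(\sigma)\in gL,\ \ \mathrm{ev}_\infty\sigma\in Z'\}.$$
Thus (4) is the pushforward of $p^*\eta\cap\zeta$.

On $Z$, the map $p$ factors equivariantly as
$$Z\xrightarrow{(p,s)}\mathcal T|_C\xrightarrow{\ \pi\ }C.$$
By (3), $p^*\eta|_Z$ is supported on $Z_0=\{\sigma\in Z:s(\sigma)\in L\}$. Hence so is (4).

For $\sigma\in Z_0$ we have
$$s(\sigma)\in\mathbf N[t^{-1}]\cap L=\mathbf V.$$
So $s(\sigma)$ is the constant $f(\mathrm{ev}_\infty\sigma)$, and $\mathrm{ev}_\infty\sigma\in Z'\cap f^{-1}(\mathbf V)\subseteq f^{-1}(0)$. Therefore $s(\sigma)=0$. This means that $\sigma$ lands in the subbundle of $E_C$ with fiber $f^{-1}(0)$, which is projective. Hence $Z_0$ is compact. ∎

*Proof of Theorem A.* (1) Let $v\in W$. Changing either trivialization of $E_x$ by a constant lift of $v$ changes neither the bundle nor the classes $d$. It follows from (2) that $\mathbb S_{vx}=v\circ\mathbb S_x$ and $\mathbb S_{xv}=\mathbb S_x\circ v$, for the usual action of $W$ on cohomology. Fact 2.1 now gives $\mathbb S_x\circ r=x(r)\mathbb S_x$ and
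$$\mathbb S_{wt_\lambda}\mathbb S_{t_\mu v}=w\,\mathbb S_{t_{\lambda+\mu}}\,v=\mathbb S_{wt_{\lambda+\mu}v}.$$
So we have a graded action of $\mathcal D$, which we restrict to $H^{\mathbb T}_\bullet(\mathrm{Fl})$. It is bilinear over $\mathbb Q[\operatorname{Lie}F][\hbar]$ because $\widetilde W$ fixes this ring.

(2) The pairing $(\Gamma\cdot\gamma,\gamma')$ lies in $S_{\rm loc}[[q_G]]$ and is $S$-linear in $\Gamma$. By Lemma 2.2 and Proposition 2.3, each coefficient lies in $S_{\mathfrak p}$ for every height one prime $\mathfrak p$. The intersection of these local rings is $S$. ∎

## 3. Part II: The coadjoint representation

From now on, $(\mathbf N,\mathbf V)=(\mathfrak g^*,(\mathfrak b^-)^\perp)$, and $F=\mathbb C^\times$ acts with weight $k$.

### 3.1. Demazure–Lusztig elements

Write the simple affine roots of $\mathcal I$ as $-\alpha_i$, with reflections $s_i$. The finite $\alpha_i$ are then the simple roots of $B$. In $\mathcal D$, put
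$$A_{s_i}=s_i+\frac{k}{\alpha_i}(s_i-1),\qquad A_\omega=\omega\quad\text{if }\ell(\omega)=0.$$
These formulas extend to a group homomorphism $x\mapsto A_x$ on $\widetilde W$. The algebra generated by $S$ and the $A_x$ is $\mathcal H$ in its faithful polynomial representation [Ch, §2.12]. Multiplying out a reduced word shows that $A_x$ has degree zero, involves only elements $y\le x$, and is regular along $k=0$ with value $x$.

We use the standard fact that $\mathcal A$ is closed under convolution ([BFN, §§3, 5]; for the Iwahori version, [We, §3]).

**Lemma 3.1.** $\mathcal H\subseteq\mathcal A$.

*Proof.* The lattice $L$ is the annihilator of $\operatorname{Lie}\mathcal I$ under the constant term pairing of $\mathfrak g^*((t))$ with $\mathfrak g((t))$. An element $\omega$ of length zero normalizes $\mathcal I$. So $\omega L=L$, and $\omega\in\mathcal A$.

Let $\mathcal P_i\supset\mathcal I$ be the minimal parahoric subgroup for $s_i$, and let $L_i\subset L$ be the annihilator of its Lie algebra. Then $L_i$ is $\mathcal P_i$-stable, and $L/L_i$ is a line of weight $k-\alpha_i$. Over $C=\mathcal P_i/\mathcal I$, the subbundle $C\times L_i$ of $\mathcal T$ lies in $\mathcal R$. Its fundamental class gives the element
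$$\frac{k-\alpha_i}{\alpha_i}-\frac{k+\alpha_i}{\alpha_i}\,s_i=-1-A_{s_i}$$
of $\mathcal A$. Thus $\mathcal A$ contains the generators of $\mathcal H$. ∎

### 3.2. Proof of Theorem B

Let $X=T^*(G/P)$ and $n=\dim G/P$. Let $F$ scale the cotangent fibers, and let $f$ be the moment map. We identify $H_2^G(X;\mathbb Z)$ with a quotient of $\Lambda$, so that the constant section of $E_{t_\lambda}$ through $uP$ has class $u^{-1}\lambda$. Let $\phi_u$ be the pullback to $X$ of the class of the point $uP\in G/P$.

The stable envelopes $\operatorname{Stab}^{\pm}(u)\in H^{2n}_{\widehat T}(X)$ are taken for the dominant and antidominant chambers, with polarization $T(G/P)$. We need two of their defining properties [MO, §3]:

- $\operatorname{Stab}^+(u)$ and $\operatorname{Stab}^-(u)$ are supported on the respective attracting sets, hence on $f^{-1}(\mathfrak b^\perp)$ and $f^{-1}((\mathfrak b^-)^\perp)$.
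- Both specialize to $\phi_u$ at $k=0$.

Since $X^T$ is finite, the argument of §2.2 shows that each $\mathcal M_{x,d}^{T}$ is compact. By (L1) and (L2), the integrals in (2) are therefore regular along $k=0$. There they specialize to the $(T\times\mathbb C^\times_\hbar)$-equivariant integrals.

**Lemma 3.2.** *For $x=wt_\lambda$, we have*
$$(\mathbb S_x\phi_u,\phi_v)|_{k=0}=(-1)^{n+\langle u(2\rho_P),\lambda\rangle}q^{u^{-1}\lambda}\delta_{wu,v}.$$

*Proof.* Since $\mathbb S_x=w\circ\mathbb S_{t_\lambda}$ and $w\phi_v=\phi_{wv}$, we may assume $w=1$. Choose $\xi\in\mathfrak t^*$ whose stabilizer is the Levi subgroup $M$ of $P$. The $G$-varieties
$$G\times_P(c\xi+\mathfrak p^\perp),\qquad c\in\mathbb C,\quad \mathfrak p=\operatorname{Lie}P,$$
deform $X$ to the affine variety $G/M$. Their projections to $G/P$ identify the curve classes and the classes $\phi_u$. The family is projective over $\mathfrak g^*\times\mathbb C$, and its $T$-fixed locus is finite over $\mathbb C$. As in §2.2, the fixed loci of the moduli spaces are then proper over $\mathbb C$. By deformation invariance, we may compute on $G/M$.

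Here there are no vertical components, and the fixed maps are the constant sections through the $T$-fixed points. Only the section through $u$ can contribute, and only if $v=u$. Its normal bundle is $\bigoplus_\chi(\mathcal L_\chi\oplus\mathcal L_\chi^\vee)$, where $\chi$ runs over the weights of $T_u(G/P)$ and $\deg\mathcal L_\chi=-\langle\chi,\lambda\rangle$. The insertions are the Euler classes of the fibers of $\bigoplus\mathcal L_\chi$ at $0$ and $\infty$. Virtual localization [GP] gives the contribution
$$\prod_\chi\frac{1}{e\big(R\Gamma(\mathcal L_\chi(-0-\infty))\big)\;e\big(R\Gamma(\mathcal L_\chi^\vee)\big)}.$$
The form $dt/t$ identifies $\mathcal O(-0-\infty)$ equivariantly with the canonical bundle. By Serre duality, the factor for $\chi$ is $(-1)^{1+\langle\chi,\lambda\rangle}$. Finally, $\sum\chi=-u(2\rho_P)$. ∎

*Proof of Theorem B.* We have $\mathfrak b^\perp\cap(\mathfrak b^-)^\perp=0$. By Theorem A and Lemma 3.1, the series
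$$\big(A_x\cdot\operatorname{Stab}^-(u),\operatorname{Stab}^+(v)\big)$$
has coefficients in $S$. It has degree zero, and $\deg q^d=0$ because $X$ carries a $G$-invariant volume form. So the coefficients are rational numbers and may be computed at $k=0$. Hence the series equals the expression in Lemma 3.2.

The case $x=1$ shows that the $\operatorname{Stab}^-(u)$ and the $(-1)^n\operatorname{Stab}^+(u)$ are dual bases of localized cohomology. The general case is then the asserted formula. ∎

### 3.3. Proof of Theorem D

This subsection uses Lemma 3.1, but neither Theorem A nor Theorem B. Put $\mathbf e_0=|W|^{-1}\sum_{w\in W}w\in\mathcal D$.

**Lemma 3.3.** *We have*
$$\mathbf e=\mathbf e_0\prod_{\alpha\in R^+}\frac{\alpha-k}{\alpha},$$
*and $a\mapsto a\mathbf e_0$ is an algebra isomorphism $\mathbf e\mathcal H\mathbf e\to\mathbf e\mathcal H\mathbf e_0$.*

*Proof.* For a simple reflection of $W$, we have $A_{s_i}-1=\frac{\alpha_i+k}{\alpha_i}(s_i-1)$. Hence $s_i\mathbf e=\mathbf e$ and $A_{s_i}\mathbf e_0=\mathbf e_0$. The first equality shows that $\mathbf e=\mathbf e_0h$ for some $h\in S_{\rm loc}$. The longest element $w_0$ occurs only in $A_{w_0}$, where its term is
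$$\prod_{\alpha\in R^+}\frac{\alpha+k}{\alpha}\cdot w_0=w_0\prod_{\alpha\in R^+}\frac{\alpha-k}{\alpha}.$$
This determines $h$. The identities $\mathbf e_0\mathbf e=\mathbf e$ and $\mathbf e\mathbf e_0=\mathbf e_0$ show that $a\mapsto a\mathbf e_0$ is multiplicative, with inverse $b\mapsto b\mathbf e$. ∎

Let $\mathrm{Gr}=G((t))/G[[t]]$, and embed $H^{\mathbb T}_\bullet(\mathrm{Gr})$ in $\mathcal D\mathbf e_0$ by $[t_\lambda]\mapsto t_\lambda\mathbf e_0$. Pushforward from $\mathrm{Fl}$ becomes right multiplication by $\mathbf e_0$, and $W$ acts by left multiplication. The $W$-invariant classes are the $G$-equivariant ones, and their convolution is the product in $\mathcal D$ [BFN, Remark 5.23].

Put $L'=t\mathfrak g^*[[t]]\subset L$. In the bundle over $\mathrm{Gr}$ with fibers $gL'$, truncated as before, consider
$$\mathcal R'=\{v\in gL'\cap L'\}\ \subseteq\ \mathcal R''=\{v\in gL'\cap L\}.$$
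Let $\mathcal B'\subseteq\mathcal B''\subseteq\mathcal D\mathbf e_0$ be the images of their $\mathbb T$-equivariant homology, formed as in §2.1, and put $\mathcal A'=(\mathcal B')^W$. Since $G$ acts on $\mathcal R'$, the module $\mathcal A'$ is the image of its $G$-equivariant classes, and $\mathcal B'=S\mathcal A'$.

Using $\mathfrak g^*[[t]]$ instead of $L'$ in the definition of $\mathcal A'$ gives $\mathcal A^{\rm Gr}$. Multiplication by $t$ identifies the two constructions and adds $\hbar$ to all fiber weights. Therefore
$$\mathcal A^{\rm Gr}=\mathcal A'\big|_{k\mapsto k-\hbar}.\tag{5}$$

**Lemma 3.4.** $\mathbf e\mathcal H\mathbf e_0\subseteq\mathcal A'$.

*Proof.* Given a class on $\mathcal R$, take its refined Gysin restriction to the subbundle of $\mathcal T$ with fibers $gL'$, and push it forward along $\mathrm{Fl}\to\mathrm{Gr}$. The result is a class on $\mathcal R''$. Both operations commute with restriction to the zero section, so $\mathcal H\mathbf e_0\subseteq\mathcal A\mathbf e_0\subseteq\mathcal B''$.

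Next, $\mathcal R'$ is the zero locus of the equivariant map $\mathcal R''\to L/L'$ given by $v\mapsto v\bmod L'$. So the Euler class $\prod_{\alpha\in R^+}(k-\alpha)$ of $L/L'$ vanishes on $\mathcal R''\setminus\mathcal R'$. By (L1), it multiplies $\mathcal B''$ into $\mathcal B'=S\mathcal A'$.

By Lemma 3.3, it remains to consider $\mathbf e_0\,(r/\prod_{R^+}\alpha)\,a$ with $r\in S$ and $a\in\mathcal A'$. As $a$ is $W$-invariant, this is the $W$-average of $r/\prod_{R^+}\alpha$ times $a$. That average lies in $S^W$, because an anti-invariant polynomial is divisible by $\prod_{R^+}\alpha$. ∎

*Proof of Theorem D.* By (5) and Lemmas 3.3 and 3.4, it suffices to prove $\mathcal A'\subseteq\mathbf e\mathcal H\mathbf e_0$.

Let $\mathrm{Gr}^\lambda$ be the $G[[t]]$-orbit of $t_\lambda$. Over it, $\mathcal R'$ is a subbundle, whose normal space at $t_\lambda$ is $t_\lambda L'/(t_\lambda L'\cap L')$. Since $L'$ is the annihilator of $\mathfrak g[[t]]$, this space is dual to $T_{t_\lambda}\mathrm{Gr}^\lambda$, with weights shifted by $k$. The ratio of their Euler classes is
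$$c_\lambda=\prod_\beta\frac{k-\beta}{\beta},$$
where $\beta$ runs over the tangent weights. It has degree zero and equals $\pm1$ at $k=0$.

For $a=\sum a_\mu t_\mu\mathbf e_0\in\mathcal A'$, let $Y(a)$ be the closure of the union of the $\mathrm{Gr}^\mu$ with $a_\mu\ne0$. Write $W_\lambda$ for the stabilizer of $\lambda$. We claim that
$$a_\lambda\in c_\lambda S^{W_\lambda}\quad\text{whenever }\mathrm{Gr}^\lambda\text{ is open in }Y(a).\tag{6}$$
Choose a minimal closed finite union of orbits $Y$ such that $a$ comes from a $G$-equivariant class on $\mathcal R'|_Y$. Then $Y(a)\subseteq Y$. An open orbit $\mathrm{Gr}^\lambda\subseteq Y$ is an affine bundle over the flag variety $G\cdot t_\lambda$. So restriction to $t_\lambda$ identifies its $(\widehat G\times\mathbb C_\hbar^\times)$-equivariant cohomology with $S^{W_\lambda}$. Over this orbit, our class is some $r\in S^{W_\lambda}$ times the fundamental class, and $a_\lambda=rc_\lambda$. Minimality and (L1) give $r\neq0$. Hence $Y=Y(a)$, and (6) follows.

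For $r\in S^{W_\lambda}$, put $b(r)=\mathbf e\,rA_{t_\lambda}\mathbf e_0$. It lies in $\mathcal A'$ by Lemma 3.4. Also $Y(b(r))\subseteq\overline{\mathrm{Gr}^\lambda}$, since $A_{t_\lambda}$ involves only elements $y\le t_\lambda$. By (6),
$$r\longmapsto b(r)_\lambda/c_\lambda$$
is a degree-preserving $\mathbb Q[k]$-linear endomorphism of $S^{W_\lambda}$. At $k=0$ we have $b(r)=\mathbf e_0rt_\lambda\mathbf e_0$, so modulo $k$ this endomorphism is multiplication by $\pm|W_\lambda|/|W|$. It is surjective by the graded Nakayama lemma.

Now let $0\ne a\in\mathcal A'$, and choose an open orbit $\mathrm{Gr}^\lambda$ in $Y(a)$. By (6) and this surjectivity, $a_\lambda=b(r)_\lambda$ for some $r$. Both elements are $W$-invariant, so $Y(a-b(r))\subseteq Y(a)\setminus\mathrm{Gr}^\lambda$. Induction on the number of orbits in $Y(a)$ gives $a\in\mathbf e\mathcal H\mathbf e_0$. ∎
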